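\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{{\bf Remark}}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title[Long gaps between values of binary quadratic forms]
{A simple construction of long gaps between values of binary quadratic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
None of the $k$ integers immediately below $4\lcm(1,\ldots,k)^2$ is a sum
of two squares. This one-line observation gives gaps of length
$(\frac12-o(1))\log x$ between the sums of two squares up to $x$, and so
proves a theorem of Dietmann and Elsholtz, whose constant is $\frac{195}{449}$.
More generally, if $s_1<s_2<\ldots$ are the positive integers represented by
at least one binary quadratic form of fundamental discriminant $D$, the same
idea gives
\[
  \limsup_{n\to\infty}\frac{s_{n+1}-s_n}{\log s_n}\ge\frac{1}{2(1+\log|D|)},
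\]
which implies their bound for every $D$. The only analytic input is the prime
number theorem. A short additional argument yields the lower bound $2$ for all
$D<0$; for sums of two squares the previous record was $\frac{390}{449}$.
\end{abstract}
\maketitle

\section{Introduction}
Write
\[
  (s_1,s_2,s_3,\ldots)=(1,2,4,5,8,9,10,13,\ldots)
\]
for the increasing sequence of positive sums of two squares. Sharpening an
observation of Tur\'an, Erd\H{o}s \cite{Erdos} showed that
$s_{n+1}-s_n\gg\log s_n/\sqrt{\log\log s_n}$ for infinitely many $n$.
Richards \cite{Richards} removed the denominator by proving
\begin{equation}\label{richards}
  \limsup_{n\to\infty}\frac{s_{n+1}-s_n}{\log s_n}\ge\frac14 .
\end{equation}
He also obtained the lower bound $1/|D|$ when $s_n$ runs through the positive
integers represented by at least one binary quadratic form of a given
fundamental discriminant $D$; sums of two squares are the case $D=-4$.
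Dietmann and Elsholtz \cite[Theorems 1 and 2]{DE} replaced these two constants by
\begin{equation}\label{de}
  \frac{195}{449}=0.434\ldots
  \qquad\text{and}\qquad
  \frac{\varphi(|D|)}{2|D|(1+\log\varphi(|D|))},
\end{equation}
respectively. Kalmynin and Konyagin \cite{KK} then found a counting argument
which doubles the first of these to $\frac{390}{449}=0.868\ldots$; see also the
joint paper \cite{DEKKM} of these four authors and Maynard.
\.Zmija \cite{Zmija} extended the method to several discriminants at once. For a
single one his constant is $1/(\log|D|+\log\log|D|+\log\log\log|D|+4)$.

The purpose of this note is to give short proofs of both bounds in \eqref{de},
in the following stronger forms.

\begin{theorem}\label{squares}
The increasing sequence $(s_n)$ of positive sums of two squares satisfies
\[
  \limsup_{n\to\infty}\frac{s_{n+1}-s_n}{\log s_n}\ge\frac12 .
\]
\end{theorem}

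\begin{theorem}\label{forms}
Let $D\ne1$ be a fundamental discriminant, and let $(s_n)$ be the increasing
sequence of positive integers represented by at least one binary quadratic form
of discriminant $D$. Then
\[
  \limsup_{n\to\infty}\frac{s_{n+1}-s_n}{\log s_n}\ge\frac{1}{2(1+\log|D|)} .
\]
For $D<0$ the right hand side may be replaced by $\frac12$. For $D>0$ it may be
replaced by $1/(2+2\log(2q))$, where $q$ is the least prime with
$(\frac Dq)=-1$.
\end{theorem}

Since $x/(1+\log x)$ increases for $x\ge1$, we have
\[
  \frac{1}{2(1+\log|D|)}\ge\frac{\varphi(|D|)}{2|D|(1+\log\varphi(|D|))},
\]
so Theorem \ref{forms} contains the second bound in \eqref{de}. (The value $D=1$
is tacitly excluded in \cite{DE} too: the form $xy$ represents every integer.)

For comparison we recall how Richards proves \eqref{richards}. For each prime
$p\le4k$ with $p\equiv3\pmod4$ take the least power of $p$ exceeding $4k$, let
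$P$ be the product of these powers, and solve $4y\equiv-1\pmod P$. For
$1\le j\le k$ the number $4j-1$ contains one of these primes to an odd power,
and the congruence $4(y+j)\equiv4j-1\pmod P$ passes this property on to $y+j$.
As $\log P\sim4k$, the constant $\frac14$ results.

The papers \cite{DE,KK,DEKKM,Zmija} all keep this congruence, or its analogue
$|D|y\equiv r\pmod P$ with $(\frac Dr)=-1$, and work to make $P$ smaller. In
\cite{DE} the primes are sorted by size and by residue class, modulo a high
power of $2$ or modulo $|D|$, in order to find those which can be left out. In
\cite{KK} most factors $p^2$ are lowered to $p$, and one counts the translates
of the interval which are spoilt by this. Applied directly to Richards's modulus,
that argument gives the constant $\frac12$; this is the shortest earlier route to
the first bound in \eqref{de} that we know of.

We retain Richards's idea of copying the factorizations of small numbers to
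large ones, but we change the congruence. For sums of two squares we simply look
to the \emph{left} of a highly divisible number $P$:
\[
  P-j=j\cdot\Bigl(\frac Pj-1\Bigr).
\]
This is the factorization familiar from the composite numbers $k!\pm j$. The
point is that the second factor is $3$ modulo $4$ and coprime to the first, so
it does not matter which primes divide $j$. No primes have to be selected and no
translates have to be counted. The argument works for every $D<0$, because then
$(\frac{D}{-1})=-1$. For $D>0$ the prime $q$ takes over the role of $-1$, and
the only extra ingredient is an elementary bound for the least common multiple
of an arithmetic progression.

The construction is also more efficient than the earlier ones. Discarding the
primes $p$ with $(\frac Dp)=1$ from $P$ turns $\frac12$ into $1$, and the
counting argument of \cite{KK} doubles this once more.

\begin{theorem}\label{two}
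If $D<0$, then the sequence in Theorem \ref{forms} satisfies
\[
  \limsup_{n\to\infty}\frac{s_{n+1}-s_n}{\log s_n}\ge2 .
\]
In particular this holds for sums of two squares.
\end{theorem}

This supplement is proved in Section \ref{sec:two} and is not needed for
Theorems \ref{squares} and~\ref{forms}. We do not discuss the separate result of
\cite{DE} on the sparse sequences $y+j^d$.

\smallskip
\emph{Notation and conventions:} The letter $p$ denotes a prime, and $v_p(n)$ is
the exponent of $p$ in $n$. We put $L_k=\lcm(1,\ldots,k)$, so that the prime
number theorem reads
\begin{equation}\label{pnt}
  \log L_k\sim k .
\end{equation}
All asymptotic statements refer to $k\to\infty$ with $D$ fixed. To show that one
of the upper limits above is at least $1/c$, it suffices to find, for all large
$k$, a run of $k$ consecutive positive integers below $\exp((c+o(1))k)$ that
avoids the sequence. Indeed, the sequence contains all positive squares, so such
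a run lies between two terms $s_n\le\exp((c+o(1))k)$ and $s_{n+1}>s_n+k$, and
$n$ tends to infinity with $k$.

\section{Gaps between sums of two squares}

\begin{proof}[Proof of Theorem \ref{squares}]
Let $P=4L_k^2$ and $1\le j\le k$. Then $4j^2\mid P$, so
\[
  P-j=jb,\qquad\text{where}\quad b=\frac Pj-1\equiv-1\pmod{4j}.
\]
As $b>0$ and $b\equiv3\pmod4$, some prime $p\equiv3\pmod4$ has $v_p(b)$ odd. As
$b$ is coprime to $j$, also $v_p(P-j)$ is odd. Hence none of $P-k,\ldots,P-1$ is
a sum of two squares, and $\log P\sim2k$ by \eqref{pnt}.
\end{proof}

\begin{remark}
To reach $\frac{195}{449}$ even the prime number theorem is unnecessary. Hanson's
elementary inequality $L_k<3^k$ \cite{Hanson} gives $P<4\cdot9^k$, and hence the
constant $1/\log9=0.455\ldots$.
\end{remark}

\section{Gaps between numbers represented by forms of discriminant $D$}

Fix a fundamental discriminant $D\ne1$, and call a positive integer
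\emph{represented} if it is a value of some integral binary quadratic form of
discriminant $D$. We use the standard fact that the Kronecker symbol
$\chi=(\frac{D}{\cdot})$ is a non-principal real Dirichlet character modulo
$|D|$, with $\chi(-1)$ equal to the sign of $D$; see \cite[\S9.3]{MV}.

We begin with two lemmas. The first is classical, and is proved only for
completeness.

\begin{lemma}\label{inert}
If $n$ is represented and $\chi(p)=-1$, then $v_p(n)$ is even. Consequently, if
$a$ and $b$ are coprime positive integers and $\chi(b)=-1$, then $ab$ is not
represented.
\end{lemma}

\begin{proof}
Let $n=Ax^2+Bxy+Cy^2$ with $B^2-4AC=D$. It is enough to show that $p\mid n$
forces $p\mid x$ and $p\mid y$, for then we may divide by $p^2$ and repeat. If
$p$ is odd, then $D$ is not a square modulo $p$. So $p\nmid A$, and
$4An=(2Ax+By)^2-Dy^2$ gives first $p\mid y$ and then $p\mid x$. If $p=2$, then
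$D\equiv5\pmod8$. So $A,B,C$ are odd, and $n$ is even only if $x$ and $y$ are.
For the second assertion, $\chi(b)=-1$ provides a prime $p$ with $\chi(p)=-1$
and $v_p(b)$ odd, and $v_p(ab)=v_p(b)$ by coprimality.
\end{proof}

The second lemma is needed only for $D>0$. Its proof is the usual count of prime
powers in the manner of Chebyshev; an asymptotic formula for such least common
multiples is given in \cite{BKS}.

\begin{lemma}\label{progression}
Let $q$ be a prime, let $a_j=1+qj$, and let $M=\lcm(a_0,\ldots,a_{k-1})$. Then
$M\le(2q)^kL_k$.
\end{lemma}

\begin{proof}
Let $d=p^i$ with $p\ne q$ and $i\ge1$, and let $N(d)$ be the number of multiples
of $d$ among $a_0,\ldots,a_{k-1}$. Then $N(d)\ge\lfloor k/d\rfloor$, and
$N(d)\ge1$ if $d\mid M$. Using the former for $d\le k$ and the latter for $d>k$,
we get
\[
  \mathbf 1_{d\mid M}+\lfloor k/d\rfloor\le\mathbf 1_{d\le k}+N(d).
\]
Summation over $i$ gives $v_p(M\,k!)\le v_p(L_k\,a_0\cdots a_{k-1})$. Since
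$q\nmid M$, it follows that
\[
  M\,k!\le q^{v_q(k!)}L_k\,a_0\cdots a_{k-1}.
\]
Finally $q^{v_q(k!)}\le q^{k/(q-1)}\le2^k$, and $a_0\cdots a_{k-1}\le q^kk!$
because $a_j\le q(j+1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forms}]
\textbf{Case I:} $D<0$. Let $P=|D|L_k^2$, so that $\log P\sim2k$. For
$1\le j\le k$ we have $P-j=jb$ with $b>0$ and $b\equiv-1\pmod{|D|j}$. Thus $b$
is coprime to $j$ and $\chi(b)=\chi(-1)=-1$. By Lemma \ref{inert}, none of
$P-k,\ldots,P-1$ is represented, and we obtain the constant $\frac12$.

\smallskip\noindent
\textbf{Case II:} $D>0$. Let $q$ be the least positive integer with
$\chi(q)=-1$. Then $q<D$ by periodicity, and $q$ is prime by multiplicativity.
Moreover $2q\le D$, because $\chi(D-q)=\chi(q)$. It therefore suffices to obtain
the constant $1/(2+2\log(2q))$.

With $a_j$ and $M$ as in Lemma \ref{progression}, let $P=DM^2$. By that lemma and
\eqref{pnt},
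\[
  \log(P+k)\le\bigl(2+2\log(2q)+o(1)\bigr)k .
\]
As $q\nmid P$, there is $y\in\{1,\ldots,P\}$ with $qy\equiv1\pmod P$. For
$0\le j<k$ we then have
\[
  q(y+j)\equiv a_j\pmod{Da_j^2}.
\]
Since $a_j$ is coprime to $q$, this shows that $y+j=a_jb$ for a positive integer
$b$ with $qb\equiv1\pmod{Da_j}$. Thus $b$ is coprime to $a_j$ and
$\chi(b)=\chi(q)=-1$. By Lemma~\ref{inert}, none of $y,\ldots,y+k-1$ is
represented.
\end{proof}

\section{Longer gaps for negative discriminants}\label{sec:two}

We return to Case I and shrink $P$. The final step below, in which the bad
multiples of $P$ are counted, is the device of Kalmynin and Konyagin \cite{KK};
see also \cite{DEKKM}.

\begin{proof}[Proof of Theorem \ref{two}]
Fix $0<\delta\le1$, and let $k$ be so large that $\delta k>\sqrt k>|D|$. Put
\[
  P=|D|\prod_{\substack{p\le k\\ \chi(p)\ne1}}p^{v_p(L_k)}
       \prod_{\substack{p\le\delta k\\ \chi(p)=-1}}p .
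\]
The primes $p\le\sqrt k$ contribute at most $\sqrt k\log k$ to the logarithm of
the first product, and the other primes in it have $\chi(p)=-1$ and exponent
$1$. By the prime number theorem for progressions modulo $|D|$
\cite[Chapter 11]{MV}, the sum of $\log p$ over the primes $p\le x$ with
$\chi(p)=-1$ is asymptotic to $x/2$. Hence
\begin{equation}\label{size}
  \log(kP)\sim\frac{1+\delta}{2}\,k ,
\end{equation}
and in particular $P>k$ for large $k$. We shall find $m\in\{1,\ldots,k\}$ such
that none of $mP-k,\ldots,mP-1$ is represented. By \eqref{size} this gives the
constant $2/(1+\delta)$, and the theorem follows on letting $\delta\to0$.

Suppose that $mP-j$ is represented, where $1\le m,j\le k$. Write $j=uw$, where
the prime factors of $w$ have $\chi(p)=1$ and those of $u$ have $\chi(p)\ne1$.
Then $u$ divides the first product in $P$, so $P/u$ is a multiple of $|D|$ and of
the second product. Therefore
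\[
  mP-j=ub,\qquad\text{where}\quad b=\frac{mP}{u}-w>0
  \quad\text{and}\quad\chi(b)=\chi(-w)=-1 .
\]
Choose $p$ with $\chi(p)=-1$ and $v_p(b)$ odd. By Lemma \ref{inert}, $v_p(ub)$ is
even, so $p\mid u$. Also $p>\delta k$, since otherwise $p$ would divide both
$P/u$ and $b$, and hence $w$. We have shown that
\begin{equation}\label{bad}
  \chi(p)=-1,\qquad\delta k<p\le k,\qquad p\mid j,\qquad p^2\mid mP-j .
\end{equation}

Such a prime has $v_p(P)=1$, so $p$ and $j$ determine $m$ modulo $p$. Thus in
\eqref{bad} there are at most $\pi(k)$ choices for $p$, then at most $1/\delta$
for $j$, and then at most $1+1/\delta$ for $m$. As $\pi(k)=o(k)$, for large $k$
some $m\in\{1,\ldots,k\}$ does not occur, and this $m$ has the required property.
\end{proof}

\begin{remark}
For $\delta=1$ no prime satisfies \eqref{bad}, so $m=1$ works and there is
nothing to count. This explicit construction already gives the constant $1$,
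which exceeds $\frac{390}{449}$. For example, with $D=-4$ and $k=6$ the formula
gives $P=144$, and indeed none of $138,\ldots,143$ is a sum of two squares.
\end{remark}

\begin{thebibliography}{9}

\bibitem{BKS}
P. Bateman, J. Kalb and A. Stenger,
\emph{A limit involving least common multiples},
Amer. Math. Monthly \textbf{109} (2002), 393--394.

\bibitem{DE}
R. Dietmann and C. Elsholtz,
\emph{Longer gaps between values of binary quadratic forms},
arXiv:1810.03203, version of October 2018.

\bibitem{DEKKM}
R. Dietmann, C. Elsholtz, A. Kalmynin, S. Konyagin and J. Maynard,
\emph{Longer gaps between values of binary quadratic forms},
Int. Math. Res. Not. IMRN \textbf{2023}, no.~12, 10313--10349.

\bibitem{Erdos}
P. Erd\H{o}s,
\emph{Some problems and results in elementary number theory},
Publ. Math. Debrecen \textbf{2} (1951), 103--109.

\bibitem{Hanson}
D. Hanson,
\emph{On the product of the primes},
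Canad. Math. Bull. \textbf{15} (1972), 33--37.

\bibitem{KK}
A. B. Kalmynin and S. V. Konyagin,
\emph{Large gaps between sums of two squares},
arXiv:1906.09100 (2019).

\bibitem{MV}
H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative Number Theory I: Classical Theory},
Cambridge University Press, 2007.

\bibitem{Richards}
I. Richards,
\emph{On the gaps between numbers which are sums of two squares},
Adv. in Math. \textbf{46} (1982), 1--2.

\bibitem{Zmija}
B. \.Zmija,
\emph{Large gaps between values of several binary quadratic forms},
arXiv:2509.15365 (2025).

\end{thebibliography}
\end{document}
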